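\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\rr}{{r(\cdot)}}
\newcommand{\crr}{{r'(\cdot)}}
\newcommand{\Lp}{L^{p(\cdot)}}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Ss}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}
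\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Characterizations for fractional maximal operators]
{Necessary and sufficient conditions for fractional maximal operators on
variable Lebesgue spaces over spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On an arbitrary space of homogeneous type, and for every $0\le\eta<1$, we
characterize the exponents $\pp$ with $1<p_-\le p_+\le 1/\eta$ for which
the fractional maximal operator $M_\eta$ maps $\Lp$ into $L^\qq$,
$1/\pp-1/\qq=\eta$.  When $\eta=0$ we prove that the weak type inequality
implies the strong type inequality, and that Diening's averaging criterion
is valid for unbounded exponents.  When $\eta\ge 1/2$ we prove that the
Muckenhoupt condition alone is necessary and sufficient; it is so for every
$\eta>0$ if $1/\pp$ oscillates by less than $\eta$ off a set of finite
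measure.  When $0<\eta<1/2$ we show that neither the weak type inequality
nor the averaging condition is sufficient in general, and we give a testing
condition that is both necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper concerns the fractional maximal operator
\[ M_\eta f(x)=\sup_{B\ni x}\,\mu(B)^{\eta-1}\int_B|f|\,d\mu,
   \qquad 0\le\eta<1, \]
on a space of homogeneous type $(X,d,\mu)$.  As usual, $M=M_0$ is the
Hardy-Littlewood maximal operator.  Given an exponent
$\pp:X\to[1,1/\eta]$, we always define $\qq$ by $1/\pp-1/\qq=\eta$, and we
ask when the strong type inequality
\begin{equation}\label{strong}
\|M_\eta f\|_\qq\le C\|f\|_\pp
\end{equation}
holds.  Cruz-Uribe and Shukla~\cite{CS} proved it when $p_->1$ and $1/\pp$
is log-H\"older continuous, locally and at infinity.  For $p_-=1$ they
proved the weak type inequality
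\begin{equation}\label{weak}
\sup_{\lambda>0}\,\lambda\|\chi_{\{M_\eta f>\lambda\}}\|_\qq\le C\|f\|_\pp.
\end{equation}
Their hypothesis is not necessary.  A condition that is necessary, even
for~\eqref{weak}, is the Muckenhoupt condition $\pp\in K_0^\eta$:
\begin{equation}\label{K0}
\sup_B\,\mu(B)^{\eta-1}\|\chi_B\|_\qq\|\chi_B\|_\cpp<\infty.
\end{equation}
Between~\eqref{strong} and~\eqref{weak} lies the averaging condition: for
every disjoint family $\F$ of cubes,
\begin{equation}\label{averaging}
\bigg\|\sum_{Q\in\F}\mu(Q)^{\eta-1}\int_Q|f|\,d\mu\;\chi_Q\bigg\|_\qq
\le C\|f\|_\pp.
\end{equation}

For $\eta=0$ and $1<p_-\le p_+<\infty$, Diening~\cite{Di} proved that
\eqref{strong} and~\eqref{averaging} are equivalent on $\R^n$, and
Shalukhina extended this to spaces of homogeneous type (see~\cite{Sh2}).
Further characterizations on $\R^n$ are due to Lerner~\cite{L23,L26a,L26b}
and to Gon\c{c}alves, Oikari and Roberts~\cite{GOR}.  All of these assume
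that $p_+<\infty$, and the problem of unbounded exponents is raised
in~\cite{L23}.  For such exponents it is known that~\eqref{K0} together
with Nekvinda's decay condition is sufficient: see Adamadze, Diening and
Kopaliani~\cite{ADK} for $\R^n$ and Shalukhina~\cite{Sh1} for spaces of
homogeneous type.  For $\eta>0$, a pointwise inequality of Gorosito,
Pradolini and Salinas~\cite{GPS} gives~\eqref{strong} whenever $M$ is
bounded on $L^{(1-\eta)\qq}$.  Cruz-Uribe and Roberts~\cite{CR} showed that
\eqref{K0} is necessary but in general not sufficient, and pointed out that
no characterization was known.

We characterize~\eqref{strong} for every $\eta$ and for every exponent with
$p_->1$, bounded or not.  Definitions are collected in
Section~\ref{prelim}.  In the statements, a \emph{disjoint family} is a
finite set of pairwise disjoint cubes taken from one of the adjacent dyadic
grids on $X$, and $r_Q$ is a median of $\rr$ on the cube $Q$.

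\begin{theorem}\label{thm:M}
Let $(X,d,\mu)$ be a space of homogeneous type, let $\eta=0$, and let
$\pp:X\to[1,\infty]$ be an exponent with $p_->1$.  The following are
equivalent:
\begin{enumerate}
\item $M$ is bounded on $\Lp(X)$;
\item the weak type inequality~\eqref{weak} holds;
\item the averaging condition~\eqref{averaging} holds;
\item there exists $C$ such that for $\rr=\pp$ and for $\rr=\cpp$, every
disjoint family $\F$, and all measurable $E_Q\subset Q$ with
$\mu(E_Q)\ge\mu(Q)/2$,
\[ \big\|\chi_{\bigcup_{Q\in\F}Q}\big\|_\rr
   \le C\big\|\chi_{\bigcup_{Q\in\F}E_Q}\big\|_\rr; \]
\item there exists $c>0$ such that for $\rr=\pp$ and for $\rr=\cpp$, every
disjoint family $\F$, and every $\lambda>0$,
\begin{equation}\label{test}
\sum_{Q\in\F}\mu(Q)\lambda^{r_Q}\le1
\quad\Longrightarrow\quad
\sum_{Q\in\F}\int_Q(c\lambda)^{r(x)}\,d\mu\le1.
\end{equation}
\end{enumerate}
If $p_-=1$, then $(3)$, $(4)$ and $(5)$ are still equivalent, and they
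imply $(2)$.
\end{theorem}

The implication $(3)\Rightarrow(1)$ removes the hypothesis $p_+<\infty$
from Diening's theorem.  To our knowledge, the implications
$(2)\Rightarrow(1)$ and $(4)\Rightarrow(1)$ are new even for bounded
exponents on $\R^n$.  The closest result is Lerner's
$\mathcal A_\infty$ criterion~\cite{L26a}, in which~(4) is required for all
step functions $\sum t_Q\chi_Q$ and not just for characteristic functions.

When $\eta>0$, decay at infinity plays a much smaller role.

\begin{theorem}\label{thm:K0}
Let $(X,d,\mu)$ be a space of homogeneous type, let $0<\eta<1$, and let
$\pp:X\to[1,1/\eta]$ be an exponent.  Let $Y\subset X$ be such that
$\mu(X\setminus Y)<\infty$.
\begin{enumerate}
\item If $p_+(Y)\le q_-(Y)$, then \eqref{weak}, \eqref{K0} and
\eqref{averaging} are equivalent.
\item If $p_->1$ and $p_+(Y)<q_-(Y)$, then they are also equivalent
to~\eqref{strong}.
\end{enumerate}
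In particular, if $\eta\ge1/2$, then for every exponent~\eqref{weak} holds
if and only if $\pp\in K_0^\eta$, and for every exponent with $p_->1$ the
same is true of~\eqref{strong}.
\end{theorem}

The inequality $p_+(Y)<q_-(Y)$ says that the oscillation of $1/\pp$ on $Y$
is less than $\eta$.  Such a set $Y$ exists if $1/\pp$ satisfies the
log-H\"older condition at infinity or Nekvinda's condition, and more
generally if it has a limit at infinity, however slowly this is approached.
If $\mu(X)<\infty$ we may take $Y=\emptyset$, and we then regard the
conditions on $Y$ as satisfied.  Our next result shows that both the
threshold $1/2$ and the strict inequality in~(2) are sharp.

\begin{theorem}\label{thm:example}
Given $0<\eta<1/2$, there is a Lipschitz exponent $\pp$ on $\R$ with
$p_->1$ and $p_+=q_-=2$ such that \eqref{weak}, \eqref{K0} and
\eqref{averaging} hold but \eqref{strong} fails.
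\end{theorem}

Thus Diening's criterion, and the implication from weak type to strong
type, hold for all spaces and all exponents with $p_->1$ exactly when
$\eta=0$ or $\eta\ge1/2$.  The remaining range is covered by the following
theorem.  It combines a testing condition modeled on that of
Sawyer~\cite{Sa} with one integrable function, which takes the place of a
decay condition.  Here $[t]_+=\max\{t,0\}$.

\begin{theorem}\label{thm:testing}
Let $(X,d,\mu)$ be a space of homogeneous type, let $0<\eta<1$, and let
$\pp$ be an exponent with $1<p_-\le p_+\le1/\eta$.  Then \eqref{strong}
holds if and only if there exist $c>0$ and a non-negative $\Phi\in L^1(X)$
such that
\begin{equation}\label{sawyer}
\int_Q\Big[\big(c\,M_\eta(s^{p'(\cdot)-1}\chi_Q)(x)\big)^{q(x)}
-\Phi(x)\Big]_+\,d\mu\le2\int_Qs^{p'(x)}\,d\mu
\end{equation}
for every dyadic cube $Q$ and every $s>0$ with
$\int_Qs^{p'(x)}\,d\mu\le1$.
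\end{theorem}

\begin{remark}
The hypothesis $p_->1$ is necessary for~\eqref{strong} on non-atomic spaces
when $\eta=0$~\cite{Sh1}, and on $\R^n$ for all $\eta$~\cite{CR}.  We note
two limitations of our results.  Condition~\eqref{sawyer} is less explicit
than those in Theorems~\ref{thm:M} and~\ref{thm:K0}.  Also, when $\eta=0$
and $p_-=1$ we do not decide whether~\eqref{weak}
implies~\eqref{averaging}.
\end{remark}

Section~\ref{prelim} contains the preliminary material.  We prove
Theorem~\ref{thm:M} in Section~\ref{sec:M} and Theorem~\ref{thm:K0} in
Section~\ref{sec:K0}.  The example is constructed in
Section~\ref{sec:example}, and Theorem~\ref{thm:testing} is proved in
Section~\ref{sec:testing}.  The proofs do not use any of the earlier
characterizations.

We write $\av f_Q=\mu(Q)^{-1}\int_Qf\,d\mu$, and $\bigcup\F$ for the union
of the cubes in $\F$.  The letter $C$ stands for a constant that need not be
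the same at each occurrence.  We set $1/0=\infty$ and $1/\infty=0$; we also
set $t^\infty=0$ if $0\le t\le1$ and $t^\infty=\infty$ if $t>1$.

\section{Preliminary results}\label{prelim}

\subsection*{Spaces of homogeneous type}
A space of homogeneous type is a set $X$ with a quasi-metric $d$ and a
measure $\mu$, defined on a $\sigma$-algebra containing the balls and the
open sets, such that $0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty$ for all
$x\in X$ and $r>0$.  The space may have atoms, and its measure may be finite
or infinite.  We fix a system of adjacent dyadic grids, as constructed by
Hyt\"onen and Kairema~\cite{HK}.

\begin{theorem}\label{thm:HK}
There exist finitely many families $\D^t=\bigcup_{k\in\Z}\D^t_k$ and a
constant $D\ge1$ with the following properties.
\begin{enumerate}
\item Each $\D^t_k$ is a countable partition of $X$ into Borel sets of
positive, finite measure, called cubes.  The partition $\D^t_{k+1}$ refines
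$\D^t_k$, and the diameters of the cubes in $\D^t_k$ tend to $0$ uniformly
as $k\to\infty$.
\item If $P\in\D^t_{k+1}$, $Q\in\D^t_k$ and $P\subset Q$, then
$\mu(Q)\le D\mu(P)$.
\item Every cube $Q$ lies in a ball of measure at most $D\mu(Q)$, and every
ball $B$ lies in a cube of some $\D^t$ of measure at most $D\mu(B)$.
\end{enumerate}
\end{theorem}

Let $\D$ be one of these grids; cubes that coincide as sets are identified.
If $P\subsetneq Q$ are in $\D$, we let $\widehat P\subset Q$ be the smallest
cube that strictly contains $P$.  For some $k$ we have $P\in\D_{k+1}$ and
$\widehat P\in\D_k$, and $\widehat P\setminus P$ contains another cube of
$\D_{k+1}$.  Hence,
\begin{equation}\label{parent}
\mu(\widehat P)\le D\mu(P),\qquad
\mu(\widehat P)\le D\mu(\widehat P\setminus P).
\end{equation}
Every open set is a union of cubes of $\D$.  So by the martingale
convergence theorem, if $w$ is a bounded Borel function, then for a.e.\ $x$
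its averages over the cubes of $\D_k$ containing $x$ tend to $w(x)$ as
$k\to\infty$.

A \emph{tree} is a family $\T\subset\D$ that contains all the subcubes in
$\D$ of each of its members.  The next lemma is the classical reverse
H\"older inequality for $A_\infty$ weights, with an exceptional set allowed.

\begin{lemma}\label{lem:RH}
Let $\T$ be a tree, $\Omega$ a measurable set, $w$ a positive, bounded Borel
function, and $0<\beta\le1$.  Suppose that every $P\in\T$ that is not
contained in $\Omega$ satisfies
\[ \mu(\{x\in P:w(x)\ge\beta\av w_P\})\ge\mu(P)/2. \]
Then for $0<\delta\le\beta/(8\log(4D))$ and every $R\in\T$,
\[ \int_{R\setminus\Omega}w^{1+\delta}\,d\mu
   \le\frac{16}{\beta}\,\mu(R)\av w_R^{1+\delta}. \]
\end{lemma}

\begin{proof}
Let $a=4D$ and $\mathcal P_0=\{R\}$.  For $j\ge1$ let $\mathcal P_j$ consist
of the maximal cubes $P\subset R$ with $\av w_P>a^j\av w_R$.
By~\eqref{parent}, $\av w_P\le Da^j\av w_R$ for $P\in\mathcal P_j$, so the
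cubes of $\mathcal P_{j+1}$ cover at most a quarter of $P$.  Let $U_j$ be
the union of those cubes of $\mathcal P_j$ that are not contained in
$\Omega$.  Then $U_{j+1}\subset U_j$, and $U_j$ is empty for large $j$.  For
each cube $P$ that makes up $U_j$, the hypothesis gives
$\int_{P\setminus U_{j+1}}w\,d\mu\ge\frac\beta4\int_Pw\,d\mu$.  Therefore,
\[ \int_{U_j}w\,d\mu\le e^{-j\beta/4}\int_Rw\,d\mu. \]
We have $R\setminus\Omega\subset U_0$, and $w\le a^{j+1}\av w_R$ a.e.\ on
$(R\setminus\Omega)\setminus U_{j+1}$.  Since $a^\delta\le e^{\beta/8}$,
\[ \int_{R\setminus\Omega}w^{1+\delta}\,d\mu
\le\mu(R)\av w_R^{1+\delta}\sum_{j\ge0}e^{(j+1)\beta/8}e^{-j\beta/4}
\le\frac{16}\beta\,\mu(R)\av w_R^{1+\delta}. \qedhere \]
\end{proof}

\subsection*{Variable Lebesgue spaces}
An exponent is a Borel function $\rr:X\to[1,\infty]$.  (If $\mu$ is Borel
regular, every measurable function agrees a.e.\ with a Borel function.)  Its
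essential infimum and supremum on a set $E$ are $r_-(E)$ and $r_+(E)$; we
omit $E$ when $E=X$.  The conjugate exponent is given by $1/\rr+1/\crr=1$.
We set
\[ \rho_\rr(f)=\int_X|f(x)|^{r(x)}\,d\mu,\qquad
\|f\|_\rr=\inf\{\lambda>0:\rho_\rr(f/\lambda)\le1\}. \]
This norm is equivalent to the one used in~\cite{CS}.  The following facts
are standard: see~\cite[Chapters~2 and~3]{DHHR}.

\begin{lemma}\label{lem:basic}
For any exponent $\rr$ the following hold.
\begin{enumerate}
\item $\|f\|_\rr\le1$ if and only if $\rho_\rr(f)\le1$, and
$\|f\|_\rr\le\max\{1,\rho_\rr(f)\}$.
\item If $0\le f_n\uparrow f$, then $\|f_n\|_\rr\uparrow\|f\|_\rr$.
\item $\frac12\|f\|_\rr\le\sup\big\{\int_X|fg|\,d\mu:\|g\|_\crr\le1\big\}
\le2\|f\|_\rr$.
\item Let $\|f\|_\rr\le1$ and $1\le\alpha<\infty$.  If $\rr\le\alpha$ a.e.\
on $\{f\ne0\}$, then $\|f\|_\rr^\alpha\le\rho_\rr(f)$.  If $\rr\ge\alpha$
a.e.\ on this set, then $\rho_\rr(f)\le\|f\|_\rr^\alpha$.
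\end{enumerate}
\end{lemma}

In particular, if $r_+<\infty$ and $\|f\|_\rr=1$, then $\rho_\rr(f)=1$.  If
we normalize the righthand sides to be $1$ and apply~(4), we also get
\begin{align}
\sum_j\|f\chi_{E_j}\|_\rr^\alpha&\le\|f\|_\rr^\alpha
&&\text{if the $E_j$ are disjoint and $\rr\le\alpha$ on $\{f\ne0\}$,}
\label{lower}\\
\big\|\max_j|g_j|\big\|_\rr^\alpha&\le\sum_j\|g_j\|_\rr^\alpha
&&\text{if $\rr\ge\alpha$ on each set $\{g_j\ne0\}$.}
\label{upper}
\end{align}

For each cube $Q$ we fix a median $r_Q\in[1,\infty]$ of $\rr$: each of the
sets $Q\cap\{\rr\le r_Q\}$ and $Q\cap\{\rr\ge r_Q\}$ has measure at least
$\mu(Q)/2$.  As the median of $\crr$ we take $r'_Q=(r_Q)'$.  Since
$\lambda^r$ is monotone in $r\in[1,\infty]$, for every $\lambda>0$,
\begin{equation}\label{median}
\text{each of $\lambda^{r(x)}\le\lambda^{r_Q}$ and
$\lambda^{r(x)}\ge\lambda^{r_Q}$ holds on at least half of $Q$.}
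\end{equation}
For non-negative numbers $\lambda_Q$ indexed by a finite family of cubes,
let
\[ \|\{\lambda_Q\}\|_{\ell^\rr}=
\inf\Big\{\tau>0:\sum_Q\mu(Q)(\lambda_Q/\tau)^{r_Q}\le1\Big\}. \]
This is a variable Lebesgue norm on a finite measure space, so
Lemma~\ref{lem:basic} applies to it.

\subsection*{Fractional maximal operators}
Given a family $\G\subset\D$, let
\[ M_\eta^\G f=\sup_{Q\in\G}\mu(Q)^\eta\av{|f|}_Q\,\chi_Q,
   \qquad M^\G=M_0^\G. \]
By Theorem~\ref{thm:HK},
\begin{equation}\label{compare}
D^{-1}M_\eta f\le\max_tM_\eta^{\D^t}f\le DM_\eta f.
\end{equation}
So by Lemma~\ref{lem:basic}(2), \eqref{strong} is equivalent to the uniform
boundedness of $M^\G_\eta:\Lp\to L^\qq$ over all finite families $\G$ in
each grid, and likewise for~\eqref{weak}.  Condition~\eqref{averaging} is
the same bound for disjoint families.  For finite $\G$, the set
$\{M_\eta^\G f>\lambda\}$ is the union of a disjoint family $\F$ with
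$M^\F_\eta f>\lambda$ on $\bigcup\F$.  Finally, $M_\eta f\ge
\mu(B)^{\eta-1}\int_B|f|\,d\mu$ on each ball $B$.  These remarks and
Lemma~\ref{lem:basic}(3) show that
\begin{equation}\label{easy}
\eqref{strong}\Longrightarrow\eqref{averaging}\Longrightarrow
\eqref{weak}\Longrightarrow\eqref{K0}.
\end{equation}
By Theorem~\ref{thm:HK}(3), we may use cubes instead of balls
in~\eqref{K0}.

We will also need the constant exponent inequality
\begin{equation}\label{classical}
\|M_\eta^\G f\|_{q_0}\le C\|f\|_{p_0},\qquad 1/p_0-1/q_0=\eta.
\end{equation}
For $1<p_0<1/\eta$ see~\cite[Section~2]{CS}.  It follows from H\"older's
inequality, with $C=1$, if $p_0=1/\eta$, or if $\G$ is disjoint and
$1\le p_0\le1/\eta$.

\section{Proof of the characterization for $M$}\label{sec:M}

The weak type inequality is not symmetric in $\pp$ and $\cpp$, and for
$\cpp$ it will only give us~\eqref{test} with a logarithmic loss.  We
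therefore work with a condition that permits such a loss.  For $0<\lambda<1$
let $L(\lambda)=1+\log_2(1/\lambda)$.

\begin{definition}\label{def:Tlog}
An exponent $\rr$ satisfies $T_{\log}$ on a tree $\T$, with constants
$0<c\le1\le A$, if:
\begin{enumerate}
\item \eqref{test} holds for all $\lambda>0$ when $\F$ consists of one cube
of $\T$;
\item for each $0<\lambda<1$, $\T$ can be divided into at most
$AL(\lambda)$ classes so that~\eqref{test} holds for every disjoint family
contained in a single class.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:main}
Suppose that $\pp$ and $\cpp$ both satisfy $T_{\log}$ on a tree $\T$, and
let $\G\subset\T$ be finite.  If $\G$ is disjoint, or if $p_->1$, then
\[ \|M^\G f\|_\pp\le C\|f\|_\pp. \]
The constant depends only on $c$, $A$, $D$ and, in the second case, $p_-$.
\end{prop}

The proof occupies the next three subsections.  In them, $\rr$ is any
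exponent that satisfies $T_{\log}$ on $\T$, all cubes belong to $\T$, and
\[ m_Q(\lambda)=\mu(Q)\lambda^{r_Q},\qquad \kappa=c/4. \]
For bounded exponents, the idea of isolating exceptional cubes and using a
reverse H\"older inequality to make their contribution decay goes back to
Diening~\cite{Di} and Lerner~\cite{L17}; see also~\cite{Sh2}.  What is
different here is that we use one height $\lambda$ at a time and truncate
the exponent at each level $n$.  The resulting constants grow exponentially
in $n$, and exponential growth is exactly what the Luxemburg norm can
absorb.

\subsection*{The exceptional set}
We say that $Q$ is \emph{$\lambda$-regular} if
\[ \int_Q(\kappa\lambda)^{r(x)}\,d\mu\le m_Q(\lambda). \]
Let $\Omega_\lambda$ be the union of the cubes that are not
$\lambda$-regular.

\begin{lemma}\label{lem:exceptional}
If $\lambda>1$ and $m_Q(\lambda)\le1$, or if $\lambda<1$ and
$m_Q(\lambda)>1$, then $Q$ is $\lambda$-regular.  Moreover, for
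$0<\lambda<1$,
\begin{equation}\label{exceptional}
\int_{\Omega_\lambda}(\kappa\lambda)^{r(x)}\,d\mu\le AL(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
In both cases $r_Q<\infty$, and $\lambda$ lies between $1$ and
$\Lambda=\mu(Q)^{-1/r_Q}$.  If $r(x)<\infty$, it follows that
$\lambda^{r(x)-r_Q}\le1+\Lambda^{r(x)-r_Q}$, and so
\[ (\kappa\lambda)^{r(x)}\le
\tfrac14\lambda^{r_Q}\big(1+\mu(Q)(c\Lambda)^{r(x)}\big). \]
This is also true if $r(x)=\infty$, since $\kappa\lambda>1$ implies
$c\Lambda>1$.  As $m_Q(\Lambda)=1$, we have
$\int_Q(c\Lambda)^{r(x)}\,d\mu\le1$.  Integrating over $Q$, we see that $Q$
is $\lambda$-regular.

Now let $\lambda<1$, and let $\F$ be a disjoint family of cubes that are not
$\lambda$-regular and belong to one class.  If
$\sum_{Q\in\F}m_Q(\lambda)\le1$, then by~\eqref{test},
\begin{equation}\label{quarter}
\sum_{Q\in\F}m_Q(\lambda)\le
\sum_{Q\in\F}\int_Q(\kappa\lambda)^{r(x)}\,d\mu\le\frac14.
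\end{equation}
By the first part of the lemma this applies to each single cube of $\F$.
Adjoining the cubes one at a time, we get~\eqref{quarter} for all of $\F$.
Given any finite set of cubes that are not $\lambda$-regular, we take its
maximal members, divide them into classes, and apply~\eqref{quarter}.
Inequality~\eqref{exceptional} follows by monotone convergence.
\end{proof}

\subsection*{The estimate for maxima}

\begin{lemma}\label{lem:max}
There exists $K=K(c,A,D)\ge1$ such that for every finite family
$\G\subset\T$ and all $\lambda_Q\ge0$,
\[ \Big\|\max_{Q\in\G}\lambda_Q\chi_Q\Big\|_\rr
   \le K\|\{\lambda_Q\}\|_{\ell^\rr}. \]
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $c$, $A$ and $D$.  For an integer $n\ge2$
let
\[ X_n=\{x:r(x)\le n-1\},\qquad \beta=\kappa^n/2,\qquad
   \epsilon=\epsilon_n=\frac{\beta}{16\log(4D)}. \]
We claim that if $0<\lambda<1$ and $\F$ is a disjoint family with
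$\sum_{Q\in\F}m_Q(\lambda)\le1$, then
\begin{equation}\label{key}
\int_{X_n\cap\bigcup\F}\lambda^{r(x)}\,d\mu\le
C^n\Big(\sum_{Q\in\F}m_Q(\lambda)+L(\lambda)\lambda^{\epsilon_n/2}\Big).
\end{equation}

To prove this we use the exceptional set of a larger height.  Let
\[ \nu=\lambda^{1/(1+\epsilon)},\qquad \Omega=\Omega_\nu,\qquad
w(x)=\nu^{\min\{r(x),n\}},\qquad w_R=\nu^{\min\{r_R,n\}}. \]
Note that $L(\nu)\le L(\lambda)$, that $\nu^\epsilon\le\lambda^{\epsilon/2}$,
and that $\lambda^{r(x)}=w(x)^{1+\epsilon}$ on $X_n$.  A cube $R$ that is
not contained in $\Omega$ is $\nu$-regular.  Since
$w(x)\le\nu^n+\kappa^{-n}(\kappa\nu)^{r(x)}$, such a cube satisfies
$\av w_R\le\beta^{-1}w_R$.  On the other hand, $w\ge w_R$ on the set
$R\cap\{\rr\le r_R\}$, which is at least half of $R$.  So
Lemma~\ref{lem:RH} applies, and for every cube $R$,
\begin{equation}\label{RH}
\int_{R\setminus\Omega}w^{1+\delta}\,d\mu\le C^n\mu(R)\,w_R^{1+\delta},
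\qquad \delta=\epsilon,\ 2\epsilon.
\end{equation}
(If $R\subset\Omega$, the lefthand side is zero.)  We divide the integral
in~\eqref{key} into three parts.

First, $\lambda^{r(x)}\le\nu^\epsilon\nu^{r(x)}$, so by~\eqref{exceptional},
\[ \int_{X_n\cap\Omega}\lambda^{r(x)}\,d\mu
\le\nu^\epsilon\kappa^{-n}\int_\Omega(\kappa\nu)^{r(x)}\,d\mu
\le C^nL(\lambda)\lambda^{\epsilon/2}. \]

Second, if $Q\in\F$ and $r_Q\le n$, then $w_Q^{1+\epsilon}=\lambda^{r_Q}$,
and~\eqref{RH} with $\delta=\epsilon$ gives
\[ \int_{(X_n\cap Q)\setminus\Omega}\lambda^{r(x)}\,d\mu
   \le C^nm_Q(\lambda). \]

Third, suppose that $Q\in\F$ and $r_Q>n$.  Consider the maximal cubes
$P\subset Q$ with $r_P\le n$.  They cover almost all of $X_n\cap Q$, since
almost every point of this set lies in a subcube more than half of which is
in $X_n$.  For each such $P$ we have $\widehat P\subset Q$ and
$w_{\widehat P}=\nu^n$.  On $X_n$ we have $w\ge\nu^{n-1}$, and so
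$\lambda^{r(x)}\le\nu^{-(n-1)\epsilon}w(x)^{1+2\epsilon}$.  By~\eqref{RH}
with $R=\widehat P$ and $\delta=2\epsilon$, and by~\eqref{parent},
\[ \int_{(X_n\cap P)\setminus\Omega}\lambda^{r(x)}\,d\mu
\le C^n\mu(P)\,\nu^{n(1+2\epsilon)-(n-1)\epsilon}
=C^n\nu^\epsilon\mu(P)\lambda^n. \]
Since $\rr\le n$ on at least half of $P$,
\[ \mu(P)\lambda^n\le2c^{-n}\int_P(c\lambda)^{r(x)}\,d\mu. \]
The cubes $P$ arising from all such $Q$ are disjoint subsets of $\bigcup\F$.
If we divide $\F$ into classes and apply~\eqref{test} to each, we get
$\int_{\bigcup\F}(c\lambda)^{r(x)}\,d\mu\le AL(\lambda)$.  Hence the third
part is at most $C^nL(\lambda)\lambda^{\epsilon/2}$.  This
proves~\eqref{key}.

\medskip

We can now prove the lemma.  By homogeneity assume that
$\sum_Qm_Q(\lambda_Q)\le1$, and discard the cubes with $\lambda_Q=0$.  At
the cost of a factor of $4$ we may round each $\lambda_Q$ down to an odd
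power of $2$, so that $\lambda_Q\ne1$.  Let $F_1$ and $F_2$ be the maxima of
$\lambda_Q\chi_Q$ over the cubes with $\lambda_Q>1$ and $\lambda_Q<1$,
respectively.  By Lemma~\ref{lem:exceptional},
\[ \rho_\rr(\kappa F_1)\le
\sum_{\lambda_Q>1}\int_Q(\kappa\lambda_Q)^{r(x)}\,d\mu
\le\sum_Qm_Q(\lambda_Q)\le1. \]
To estimate $F_2$, apply~\eqref{key} with $\lambda=2^{-k}$ to the maximal
cubes among those with $\lambda_Q=2^{-k}$, and sum over $k\ge1$.  This gives
\[ \int_{X_n}F_2(x)^{r(x)}\,d\mu
\le C^n\Big(1+\sum_{k\ge1}(1+k)2^{-k\epsilon_n/2}\Big)
\le C^n\epsilon_n^{-2}\le C_0^n, \]
where $C_0=C_0(c,A,D)\ge1$.  Let $X_1=\emptyset$.  On
$X_n\setminus X_{n-1}$ we have $\rr\ge n/3$.  Since $F_2<1$, the set
$\{\rr=\infty\}$ contributes nothing to the modular.  Therefore,
\[ \rho_\rr\big((2C_0)^{-3}F_2\big)
   \le\sum_{n\ge2}(2C_0)^{-n}C_0^n\le1. \qedhere \]
\end{proof}

\subsection*{The estimate for sums}
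Let $\Ss\subset\T$ be finite, and for $P\in\Ss$ let $E_P$ be $P$ with all of
its proper subcubes in $\Ss$ removed.  We call $\Ss$ \emph{sparse} if
$\mu(E_P)\ge\frac34\mu(P)$ for all $P\in\Ss$.  The next proof adapts
Diening's argument for the decay of norms on level sets
\cite[Lemma~5.5]{Di}.

\begin{lemma}\label{lem:sum}
If $r_+<\infty$ and $\Ss$ is sparse, then for all $s_Q\ge0$,
\[ \Big\|\sum_{Q\in\Ss}s_Q\chi_Q\Big\|_\rr
   \le C(c,A,D,r_+)\,\|\{s_Q\}\|_{\ell^\rr}. \]
\end{lemma}

\begin{proof}
We may assume that each $s_Q$ is $0$ or a power of $2$.  For $P\in\Ss$ let
$P=P^0\subsetneq P^1\subsetneq\cdots$ be the cubes of $\Ss$ that contain
$P$, and put $s_{P^i}=0$ if $P^i$ does not exist.  For $j\ge0$ define
\[ F_j=\max_{P\in\Ss}s_{P^j}\chi_P. \]
On $E_P$ we have $F_j=\max_{i\ge j}s_{P^i}$.  Hence $F_{j+1}\le F_j$ and
$\sum_Qs_Q\chi_Q\le\sum_jF_j$.  Lemma~\ref{lem:max} bounds $\|F_0\|_\rr$, so
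it is enough to find $\theta=\theta(K,r_+)<1$ such that
$\|F_{j+1}\|_\rr\le\theta\|F_j\|_\rr$.

Fix $j$ with $F_j\ne0$, and multiply all the $s_Q$ by one constant so that
$\|F_j\|_\rr=\rho_\rr(F_j)=1$.  Let $\Ss_j$ be the set of $P\in\Ss$ with
$s_{P^j}>\max_{i>j}s_{P^i}$.  Then
$F_j=\max_{P\in\Ss_j}s_{P^j}\chi_P$, and if $P\in\Ss_j$, then $F_j=s_{P^j}$
and $F_{j+1}\le F_j/2$ on $E_P$.  Let
\[ \gamma=\sum_{P\in\Ss_j}\int_{E_P}F_j(x)^{r(x)}\,d\mu\le1. \]
By~\eqref{median} and sparseness,
$\sum_{P\in\Ss_j}m_P(s_{P^j})\le4\gamma$.  By Lemmas~\ref{lem:max}
and~\ref{lem:basic}(4), it follows that $1=\|F_j\|_\rr\le4K\gamma^{1/r_+}$.
Therefore,
\[ \|F_{j+1}\|_\rr^{r_+}\le\rho_\rr(F_{j+1})\le1-\gamma/2
   \le1-\tfrac12(4K)^{-r_+}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $f\ge0$ and $\|f\|_\pp\le1$.  Discard the cubes of $\G$ on which $f=0$
a.e.  We build $\Ss\subset\G$ by starting with the maximal cubes of $\G$
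and, whenever $Q$ has been chosen, choosing the maximal $P\in\G$ with
$P\subset Q$ and $\av f_P>4\av f_Q$.  Then $\Ss$ is sparse and
$M^\G f\le4M^\Ss f$.  By Lemma~\ref{lem:max} for $\pp$, and by
Lemma~\ref{lem:basic}(3) on $\Ss$ and then on $X$,
\[ \|M^\Ss f\|_\pp\le K\|\{\av f_Q\}\|_{\ell^\pp}
\le2K\sup\sum_{Q\in\Ss}s_Q\int_Qf\,d\mu
\le4K\sup\Big\|\sum_{Q\in\Ss}s_Q\chi_Q\Big\|_\cpp, \]
where the suprema are over $\|\{s_Q\}\|_{\ell^\cpp}\le1$.  If $\G$ is
disjoint, the last sum is a maximum and we apply Lemma~\ref{lem:max} to
$\cpp$.  If $p_->1$, then $\cpp$ is bounded and we apply
Lemma~\ref{lem:sum}.
\end{proof}

\subsection*{The weak type inequality}

\begin{lemma}\label{lem:weak}
If $\eta=0$, $p_->1$ and~\eqref{weak} holds, then $\pp$ and $\cpp$ satisfy
$T_{\log}$ on each grid $\D$.
\end{lemma}

\begin{proof}
By~\eqref{compare} there exists $W$ such that for every disjoint family
$\F$,
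\begin{equation}\label{W}
\av{|f|}_Q>\lambda\ \text{ for all }Q\in\F\quad\Longrightarrow\quad
\lambda\|\chi_{\bigcup\F}\|_\pp\le W\|f\|_\pp.
\end{equation}

Suppose that $\sum_{Q\in\F}\mu(Q)\lambda^{p_Q}\le1$.  Let $f$ equal
$\lambda$ on the part of each $Q\in\F$ where
$\lambda^{p(x)}\le\lambda^{p_Q}$, and let it vanish elsewhere.  Then
$\|f\|_\pp\le1$, and $\av f_Q>\lambda/3$ by~\eqref{median}.  So
$\|\lambda\chi_{\bigcup\F}\|_\pp\le3W$.  Thus $\pp$ satisfies~\eqref{test}
for all $\lambda$, with no division into classes.

We turn to $\cpp$.  Given $s>0$, let $\lambda_Q=s^{p'_Q-1}$, and put two
cubes in the same class if their numbers $\lambda_Q$ lie in the same
interval $(2^{k-1},2^k]$.  If $s<1$, then
$s^{(p')_+-1}\le\lambda_Q\le1$, so there are at most $(p')_+L(s)$ classes.
It will suffice to prove, for every $s>0$, that
$\|s\chi_{\bigcup\F}\|_\cpp\le C$ whenever $\F$ is a disjoint family in one
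class and $\sum_{Q\in\F}\mu(Q)s^{p'_Q}\le1$.

Let $\lambda/2<\lambda_Q\le\lambda$ for $Q\in\F$, and fix $f\ge0$ with
$\|f\|_\pp\le1$.  Let $\F_0$ consist of the $Q\in\F$ with
$\av f_Q\le2W\lambda$, and for $i\ge1$ let $\F_i$ consist of those with
$2^iW\lambda<\av f_Q\le2^{i+1}W\lambda$.  Since $s\lambda_Q=s^{p'_Q}$,
\[ s\av f_Q\le2^{i+2}Ws^{p'_Q},\qquad Q\in\F_i,\ i\ge0. \]
Let $i\ge1$ and $p_0=\min\{p_-,2\}$.  We have
$(2^i\lambda)^{p_Q}\ge2^{ip_0}s^{p'_Q}$.  Indeed, if $p_Q<\infty$, then
$\lambda_Q^{p_Q}=s^{p'_Q}$; if $p_Q=\infty$, then $\lambda_Q=1$ and the
lefthand side is infinite.  By~\eqref{median} and~\eqref{W},
\[ 2^{ip_0}\sum_{Q\in\F_i}\mu(Q)s^{p'_Q}
\le2\int_{\bigcup\F_i}(2^i\lambda)^{p(x)}\,d\mu\le2. \]
Consequently,
\[ s\int_{\bigcup\F}f\,d\mu\le4W+8W\sum_{i\ge1}2^{i(1-p_0)}, \]
and Lemma~\ref{lem:basic}(3) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
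First let $\pp$ be arbitrary.  By~\eqref{easy},
$(1)\Rightarrow(3)\Rightarrow(2)$.  The operator
$f\mapsto\sum_{Q\in\F}\av f_Q\chi_Q$ is self-adjoint, so if~(3) holds for
$\pp$, it also holds for $\cpp$.  Applying it to $f=\chi_{\bigcup E_Q}$, we
get~(4).  If we take $E_Q=\{x\in Q:\lambda^{r(x)}\le\lambda^{r_Q}\}$ in~(4)
and use~\eqref{median}, we get~(5).  Condition~(5) implies $T_{\log}$ for
both exponents, and so it implies~(3) by Proposition~\ref{prop:main}.
Finally, if $p_->1$, then $(2)\Rightarrow(1)$ by Lemma~\ref{lem:weak} and
Proposition~\ref{prop:main}.
\end{proof}

\section{Proof of the sufficiency of the Muckenhoupt condition}
\label{sec:K0}

This section is devoted to Theorem~\ref{thm:K0}.  Its last assertion follows
from the others with $Y=X$: if $\eta\ge1/2$, then
$q_-\ge1/(1-\eta)\ge1/\eta\ge p_+$, and the first inequality is strict when
$p_->1$.

By~\eqref{easy} we may assume that $\pp\in K_0^\eta$, and we must prove that
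\[ \|M_\eta^\G f\|_\qq\le C \]
whenever $f\ge0$, $\rho_\pp(f)\le1$ and $\G\subset\D$ is finite.  In
case~(1) we assume in addition that $\G$ is disjoint.  In both
cases~\eqref{classical} is available with $p_0=p_-$ and $q_0=q_-$.  We will
combine it with the elementary bound
\begin{equation}\label{small}
\|h\|_\qq\le\max\{1,\|h\|_{q_-}\},\qquad 0\le h\le1.
\end{equation}

Define $\rr=(1-\eta)\qq$.  Then $1/\pp=\eta+(1-\eta)/\rr$ and
$\crr=(1-\eta)\cpp$.  In particular, $\rr$ is an exponent, and $r_->1$ if
$p_->1$.  Moreover,
\begin{equation}\label{rescale}
\|\chi_E\|_\qq=\|\chi_E\|_\rr^{1-\eta},\qquad
\|\chi_E\|_\cpp=\|\chi_E\|_\crr^{1-\eta}.
\end{equation}
So~\eqref{K0} says that $\|\chi_Q\|_\rr\|\chi_Q\|_\crr\le H\mu(Q)$ for some
$H\ge1$ and all cubes $Q$.  If $E\subset Q$, then
$\mu(E)\le2\|\chi_E\|_\rr\|\chi_Q\|_\crr$, and therefore
\begin{equation}\label{subset}
\frac{\mu(E)}{\mu(Q)}\,\|\chi_Q\|_\rr\le2H\|\chi_E\|_\rr.
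\end{equation}
The same inequality holds for $\crr$.

We split $f$ into three pieces:
\[ f_1=f\chi_{\{f>1\}},\qquad f_2=f\chi_{\{f\le1\}\setminus Y},\qquad
   f_3=f\chi_{\{f\le1\}\cap Y}. \]

\subsection*{The estimate for $f_1$}
Let $\phi=f_1^\pp$ and $g=\phi^{1/\rr}\chi_{\{f>1\}}$.  Then
$\rho_\rr(g)\le1$, $\int_Xg\,d\mu\le\int_X\phi\,d\mu\le1$, and
$f_1=\phi^\eta g^{1-\eta}$.  As in~\cite{GPS}, H\"older's inequality gives
\[ \mu(Q)^\eta\av{f_1}_Q\le\av g_Q^{1-\eta}. \]
Let $\G_1=\{Q\in\G:\av g_Q>1\}$.  Then
\begin{equation}\label{split}
M_\eta^\G f_1\le(M^{\G_1}g)^{1-\eta}+\min\{1,M_\eta^\G f_1\}.
\end{equation}
Since $\|f_1\|_{p_-}\le1$, the second term is bounded in $L^\qq$
by~\eqref{classical} and~\eqref{small}.

For the first term, let $U=\bigcup\G_1$ and let $\T$ be the tree of all
cubes of $\D$ contained in $U$.  We have $\mu(U)\le\int_Xg\,d\mu\le1$.  We
claim that $\rr$ and $\crr$ satisfy $T_{\log}$ on $\T$ with $A=1$ and
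$c=1/(4H)$.  Condition~(1) of Definition~\ref{def:Tlog} follows
from~\eqref{subset} with $E=\{x\in Q:\lambda^{r(x)}\le\lambda^{r_Q}\}$.
Condition~(2) holds because $\int_U\lambda^{r(x)}\,d\mu\le1$ when
$\lambda<1$.  The argument for $\crr$ is the same.  By
Proposition~\ref{prop:main},
\[ \|(M^{\G_1}g)^{1-\eta}\|_\qq=\|M^{\G_1}g\|_\rr^{1-\eta}\le C. \]

\subsection*{The estimate for $f_2$}
For $i=2,3$ we have $f_i^{1/\eta}\le f^\pp$, so by H\"older's inequality,
$M_\eta^\G f_i\le1$.  Since $\|f_2\|_{p_-}\le\mu(X\setminus Y)^{1/p_-}$,
inequalities~\eqref{classical} and~\eqref{small} give
$\|M_\eta^\G f_2\|_\qq\le C$.

\subsection*{The estimate for $f_3$}
Since $M_\eta^\G f_3\le1$ and $\mu(X\setminus Y)<\infty$, we only have to
estimate the norm over $Y$.  We may assume that $\mu(Y)>0$.  Let
$\alpha=p_+(Y)$ and $\gamma=q_-(Y)$.  If $\gamma=\infty$, the bound
$M_\eta^\G f_3\le1$ suffices, so assume that $\gamma<\infty$.  Define
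\[ a_Q=\|\chi_Q\|_\cpp^{-1}\int_Qf_3\,d\mu\le2\|f_3\chi_Q\|_\pp\le2. \]
By~\eqref{upper} and~\eqref{K0},
\[ \|\chi_YM_\eta^\G f_3\|_\qq^\gamma
\le\sum_{Q\in\G}\big(\mu(Q)^\eta\av{f_3}_Q\|\chi_Q\|_\qq\big)^\gamma
\le C\sum_{Q\in\G}a_Q^\gamma. \]
In case~(1) the cubes are disjoint and $\alpha\le\gamma$, so
by~\eqref{lower} the last sum is at most $2^\gamma$.

In case~(2) we have $\alpha<\gamma$, and it is enough to prove that for all
$\tau>0$ the family $\mathcal H=\{Q\in\G:\tau<a_Q\le2\tau\}$ satisfies
\begin{equation}\label{count}
\#\mathcal H\le C\tau^{-\alpha};
\end{equation}
we then sum over $\tau=2^{-j}$, $j\ge0$.  We first show that there exists
$\theta<1$ such that
\begin{equation}\label{reverse}
\|\chi_P\|_\cpp\le\theta\|\chi_Q\|_\cpp\qquad\text{for cubes }P\subsetneq Q.
\end{equation}
We may assume that $Q=\widehat P$.  Let $s=\|\chi_Q\|_\cpp^{-1}$ and
$N=(p')_+<\infty$.  By~\eqref{parent}, \eqref{rescale} and~\eqref{subset},
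$\|s\chi_{Q\setminus P}\|_\cpp\ge(2HD)^{-1}$.  So by
Lemma~\ref{lem:basic}(4),
\[ \|s\chi_P\|_\cpp^N\le\rho_\cpp(s\chi_P)
=1-\rho_\cpp(s\chi_{Q\setminus P})\le1-(2HD)^{-N}, \]
which proves~\eqref{reverse}.

Fix $n_0$ with $\theta^{n_0}\le1/4$.  Divide $\mathcal H$ into $n_0$
subfamilies according to the residue modulo $n_0$ of the number of cubes of
$\mathcal H$ that contain a given cube.  If $P\subsetneq Q$ are in the same
subfamily, then $\|\chi_P\|_\cpp\le\frac14\|\chi_Q\|_\cpp$.  Regard a
subfamily as a forest ordered by inclusion.  Suppose that $Q$ has at most
one child $P$ in this forest; if it has none, put $P=\emptyset$.  Then
\[ \int_{Q\setminus P}f_3\,d\mu\ge\tau\|\chi_Q\|_\cpp-2\tau\|\chi_P\|_\cpp
\ge\frac\tau2\|\chi_Q\|_\cpp, \]
and so $\|f_3\chi_{Q\setminus P}\|_\pp\ge\tau/4$.  The sets $Q\setminus P$
are pairwise disjoint, so by~\eqref{lower} there are at most
$(4/\tau)^\alpha$ such cubes $Q$.  In a finite forest, at least half of the
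vertices have at most one child.  Hence
$\#\mathcal H\le2n_0(4/\tau)^\alpha$.  This proves~\eqref{count}, and with it
Theorem~\ref{thm:K0}. \qed

\begin{remark}
It follows that the boundedness of $M$ on $L^{(1-\eta)\qq}$ is not necessary
for~\eqref{strong}.  There is an exponent $\rr\in K_0^0$ with $r_->1$ such
that $M$ is not bounded on $L^\rr$ \cite[Example~4.51]{CF}.  If $\eta\ge1/2$
and $\qq=\rr/(1-\eta)$, then~\eqref{strong} holds by~\eqref{rescale} and
Theorem~\ref{thm:K0}.
\end{remark}

\section{Weak type without strong type}\label{sec:example}

We now prove Theorem~\ref{thm:example}.  Fix $0<\eta<1/2$, and let
$b=2^{1/(1-2\eta)}>2$ and $h=4(b-1)/(b-2)$.  Let $\Gamma$ be the set of all
finite sums $h\sum_{i\ge0}e_ib^i$ with digits $e_i\in\{0,1\}$.  If the
highest digit in which two points of $\Gamma$ differ is the $i$-th, then
their distance is at least
\begin{equation}\label{gap}
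h\Big(b^i-\frac{b^i-1}{b-1}\Big)\ge4b^i.
\end{equation}
Let $E=\Gamma+[0,1]$ and $E^*=\Gamma+[-1,2]$, and define
\[ \frac1{p(x)}=\frac12+\eta\min\{1,\dist(x,E)\}. \]
Then $\pp$ is Lipschitz, $p_->1$, and $p_+=q_-=2$.  On $E$ we have $\pp=2$.
Off $E^*$ we have $\qq=2$ and $1/\cpp=1/2-\eta$.  Everywhere, $\qq\ge2$ and
$\cpp\ge2$.

\subsection*{The Muckenhoupt condition}
Let $I$ be an interval.  If $|I|\le1$, the oscillation of $1/\pp$ on $I$ is
at most $|I|$, so
\[ \|\chi_I\|_\qq\|\chi_I\|_\cpp\le|I|^{1/q_+(I)+1/(p')_+(I)}
\le|I|^{1-\eta-|I|}\le2|I|^{1-\eta}. \]
If $|I|\ge1$, choose $i\ge1$ with $b^{i-1}\le|I|<b^i$.  The points
$z\in\Gamma$ such that $[z-1,z+2]$ meets $I$ lie in an interval of length
less than $4b^i$.  By~\eqref{gap} they have the same digits from the $i$-th
on, so there are at most $2^i\le2|I|^{1-2\eta}$ of them.  Hence
$|I\cap E^*|\le6|I|^{1-2\eta}$, and
\[ \|\chi_I\|_\cpp\le\|\chi_{I\setminus E^*}\|_\cpp+\|\chi_{I\cap E^*}\|_\cpp
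\le(1+\sqrt6)|I|^{1/2-\eta}. \]
Since $\|\chi_I\|_\qq\le|I|^{1/2}$, we conclude that $\pp\in K_0^\eta$.  By
Theorem~\ref{thm:K0}(1) with $Y=\R$, \eqref{weak} and~\eqref{averaging}
hold.

\subsection*{Failure of the strong type inequality}
Let $\Gamma_n$ be the set of the $2^n$ points of $\Gamma$ with $e_i=0$ for
all $i\ge n$, and let $f_n=\chi_{\Gamma_n+[0,1]}$.  Then
$\|f_n\|_\pp=2^{n/2}$.  For $0\le i\le n$ there are $2^{n-i}$ points
$z\in\Gamma_n$ whose digits below the $i$-th all vanish.  For each such $z$
let
\[ J_{i,z}=(z-2b^i,\,z-b^i). \]
By~\eqref{gap}, every point of $\Gamma$ to the left of $z$ is at most
$z-4b^i$.  So $J_{i,z}$ does not meet $E^*$, and for $x\in J_{i,z}$ the
unique nearest point of $\Gamma$ is $z$, at a distance between $b^i$ and
$2b^i$.  Since $b>2$, the intervals $J_{i,z}$ are pairwise disjoint.

The interval $(z-2b^i,\,z+hb^i+1)$ has length at most $(h+3)b^i$, and it
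contains both $J_{i,z}$ and $z+\Gamma_i+[0,1]$.  Hence, on $J_{i,z}$,
\[ M_\eta f_n\ge c\,b^{i(\eta-1)}2^i=c\,b^{-i\eta}, \]
where $c=(h+3)^{\eta-1}$.  Since $\qq=2$ off $E^*$,
\[ \|M_\eta f_n\|_\qq^2\ge\int_{\R\setminus E^*}(M_\eta f_n)^2\,dx
\ge c^2\sum_{i=0}^n2^{n-i}b^{i(1-2\eta)}=c^2(n+1)\|f_n\|_\pp^2. \]
Therefore~\eqref{strong} fails. \qed

\section{Testing conditions}\label{sec:testing}

In this last section we prove Theorem~\ref{thm:testing}.  Note that
$1<(p')_-\le(p')_+<\infty$, and that
$\rho_\pp(s^{p'(\cdot)-1}\chi_Q)=\int_Qs^{p'(x)}\,d\mu$.  These test
functions also appear, for $\eta=0$, in~\cite{L10,Sh2}.

\subsection*{Necessity}
We construct $\Phi$ by an exhaustion argument of the kind used in
Nikishin's factorization theorem~\cite{Ni}.  If~\eqref{strong} holds, there
exists $c>0$ such that $\rho_\pp(f)\le2$ implies $\rho_\qq(cM_\eta f)\le1$.
For such $f$ define
\[ J(f)=\rho_\qq(cM_\eta f)-2\rho_\pp(f)\le1. \]
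Let $f_0=0$.  Suppose that we have $f_n\ge0$ with $\rho_\pp(f_n)\le1$ and
$J(f_n)\ge0$.  Put $\Phi_n=(cM_\eta f_n)^\qq$ and
\[ \delta_n=\sup\bigg\{\int_X\big[(cM_\eta g)^{q(x)}-\Phi_n\big]_+\,d\mu
-2\rho_\pp(g)\ :\ g\ge0,\ \rho_\pp(g)\le1\bigg\}. \]
Then $0\le\delta_n\le1$.  Choose $g_n$ for which the expression in braces is
at least $\delta_n/2$, and let $f_{n+1}=\max\{f_n,g_n\}$.  We have
$\rho_\pp(f_{n+1})\le\rho_\pp(f_n)+\rho_\pp(g_n)\le2$ and
$M_\eta f_{n+1}\ge\max\{M_\eta f_n,M_\eta g_n\}$.  Hence,
\[ J(f_{n+1})\ge J(f_n)+\delta_n/2\ge0. \]
It follows that $2\rho_\pp(f_{n+1})\le\rho_\qq(cM_\eta f_{n+1})\le1$, so the
construction continues.  Since $J\le1$, we have $\delta_n\to0$.  The
functions $\Phi_n$ increase to a function $\Phi$ with
$\int_X\Phi\,d\mu\le1$.  If $g\ge0$ and $\rho_\pp(g)\le1$, then for all $n$,
\[ \int_X\big[(cM_\eta g)^{q(x)}-\Phi\big]_+\,d\mu\le2\rho_\pp(g)+\delta_n. \]
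To get~\eqref{sawyer}, let $n\to\infty$ and take $g=s^{p'(\cdot)-1}\chi_Q$.

\subsection*{Sufficiency}
Fix a finite family $\G\subset\D$ and $f\ge0$ with
$\rho_\pp(4f)\le2^{-(p')_+}$.  By homogeneity it will suffice to bound
$\|M_\eta^\G f\|_\qq$ by a constant.  Discard the cubes on which $f=0$ a.e.
For $k\in\Z$ let $\sigma_k=2^{k(p'(\cdot)-1)}$, let $\F_k$ consist of the
maximal cubes $Q\in\G$ such that
\[ \int_Qf\,d\mu>\int_Q\sigma_k\,d\mu, \]
and let $U_k=\bigcup\F_k$.  The functions $\sigma_k$ tend uniformly to $0$
as $k\to-\infty$ and to $\infty$ as $k\to\infty$.  So for each $R\in\G$
there is a largest $k$ with $\int_Rf\,d\mu>\int_R\sigma_k\,d\mu$.  Then $R$
lies in some $Q\in\F_k$, and $\int_Rf\,d\mu\le\int_R\sigma_{k+1}\,d\mu$.
By~\eqref{compare}, at each point $x$ of $\bigcup\G$ there are therefore $k$
and $Q\in\F_k$ with $x\in Q$ and
\begin{equation}\label{pointwise}
M_\eta^\G f(x)\le D\,M_\eta(\sigma_{k+1}\chi_Q)(x).
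\end{equation}

Let $S=\sup_k2^k\chi_{U_k}$ and
$\Sigma=\sum_k\int_{U_k}2^{kp'(x)}\,d\mu$.  The function $S$ is bounded and
vanishes off $\bigcup\G$, and $\rho_\cpp(S)\le\Sigma$.  By the choice of the
cubes,
\[ \Sigma\le\sum_k2^k\int_{U_k}f\,d\mu\le2\int_XfS\,d\mu<\infty. \]
Young's inequality gives $2fS\le\frac12(4f)^\pp+\frac12S^\cpp$, and so
$\Sigma\le\rho_\pp(4f)$.  Consequently,
\[ \sum_k\sum_{Q\in\F_k}\int_Q2^{(k+1)p'(x)}\,d\mu\le2^{(p')_+}\Sigma\le1. \]
We may thus apply~\eqref{sawyer} to each $Q\in\F_k$ with $s=2^{k+1}$.
Summing these inequalities and using~\eqref{pointwise}, we get
\[ \int_X\big[(cD^{-1}M_\eta^\G f)^{q(x)}-\Phi\big]_+\,d\mu\le2. \]
Hence $\rho_\qq(cD^{-1}M_\eta^\G f)\le2+\|\Phi\|_1$, and the desired bound
follows from Lemma~\ref{lem:basic}(1). \qed

\begin{thebibliography}{99}

\bibitem{ADK}
D.~Adamadze, L.~Diening, and T.~Kopaliani.
\newblock Maximal operator on variable exponent spaces.
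\newblock arXiv:2502.10313, 2025.

\bibitem{CF}
D.~Cruz-Uribe and A.~Fiorenza.
\newblock {\em Variable Lebesgue spaces: Foundations and harmonic analysis}.
\newblock Birkh\"auser/Springer, Heidelberg, 2013.

\bibitem{CR}
D.~Cruz-Uribe and T.~Roberts.
\newblock Necessary conditions for the boundedness of fractional operators on
variable Lebesgue spaces.
\newblock arXiv:2408.12745, 2024.

\bibitem{CS}
D.~Cruz-Uribe and P.~Shukla.
\newblock The boundedness of fractional maximal operators on variable Lebesgue
spaces over spaces of homogeneous type.
\newblock {\em Studia Math.}, 242, 2018.  arXiv:1511.09456.

\bibitem{Di}
L.~Diening.
\newblock Maximal function on Musielak-Orlicz spaces and generalized Lebesgue
spaces.
\newblock {\em Bull. Sci. Math.}, 129(8):657--700, 2005.

\bibitem{DHHR}
L.~Diening, P.~Harjulehto, P.~H\"ast\"o, and M.~R\r{u}\v{z}i\v{c}ka.
\newblock {\em Lebesgue and Sobolev spaces with variable exponents}, volume 2017
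of Lecture Notes in Mathematics.
\newblock Springer, 2011.

\bibitem{GOR}
F.~Gon\c{c}alves, T.~Oikari, and T.~Roberts.
\newblock An $A_1$ characterization of the boundedness of the maximal function
on weighted variable Lebesgue spaces.
\newblock arXiv:2611.33058, 2026.

\bibitem{GPS}
O.~Gorosito, G.~Pradolini, and O.~Salinas.
\newblock Boundedness of the fractional maximal operator on variable exponent
Lebesgue spaces: a short proof.
\newblock arXiv:0908.1421, 2009.

\bibitem{HK}
T.~Hyt\"onen and A.~Kairema.
\newblock Systems of dyadic cubes in a doubling metric space.
\newblock {\em Colloq. Math.}, 126(1):1--33, 2012.

\bibitem{L10}
A.~K. Lerner.
\newblock On some questions related to the maximal operator on variable $L^p$
spaces.
\newblock {\em Trans. Amer. Math. Soc.}, 362:4229--4242, 2010.

\bibitem{L17}
A.~K. Lerner.
\newblock On a dual property of the maximal operator on weighted variable $L^p$
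spaces.
\newblock arXiv:1509.07664, 2015.

\bibitem{L23}
A.~K. Lerner.
\newblock A boundedness criterion for the maximal operator on variable Lebesgue
spaces.
\newblock arXiv:2302.02475, 2023.

\bibitem{L26a}
A.~K. Lerner.
\newblock The maximal operator on variable Lebesgue spaces: an
$\mathcal A_\infty$-characterization.
\newblock arXiv:2603.09388, 2026.

\bibitem{L26b}
A.~K. Lerner.
\newblock An integral test for the maximal operator on variable Lebesgue spaces.
\newblock arXiv:2611.39868, 2026.

\bibitem{Ni}
E.~M. Nikishin.
\newblock Resonance theorems and superlinear operators.
\newblock {\em Russian Math. Surveys}, 25(6):125--187, 1970.

\bibitem{Sa}
E.~T. Sawyer.
\newblock A characterization of a two-weight norm inequality for maximal
operators.
\newblock {\em Studia Math.}, 75(1):1--11, 1982.

\bibitem{Sh1}
A.~Shalukhina.
\newblock The endpoints $p_-=1$ and $p_+=\infty$ for the maximal operator on
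$L^{p(\cdot)}$ over spaces of homogeneous type.
\newblock arXiv:2610.33792, 2026.

\bibitem{Sh2}
A.~Shalukhina.
\newblock A short route to Diening's averaging criterion in spaces of
homogeneous type.
\newblock arXiv:2611.15808, 2026.

\end{thebibliography}

\end{document}
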